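\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\bb}{\mathfrak b}
\newcommand{\cc}{\mathfrak c}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\n}{\underline n}
\newcommand{\ep}{\varepsilon}
\newcommand{\cyc}{\sum_{\rm cyc}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sq}{Sq}

\begin{document}

\title{Deformations of the simple finite group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
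We determine the infinitesimal deformations of all the non-commutative simple finite
group schemes in characteristic $p>7$. This solves a problem of Viviani in these
characteristics. Outside two families, we also determine the versal deformation ring.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be an algebraically closed field of characteristic $p>0$. Apart from $\alpha_p$,
$\mu_p$ and the constant groups (which are rigid), a simple finite group scheme $G$ over
$F$ has height one, and its Lie algebra $\g$ is the minimal $p$-envelope of a simple Lie
algebra $L=[\g,\g]$. Every simple Lie algebra occurs in this way (see \cite{VIV6}).
For $p>5$, the algebra $L$ is classical or of Cartan type (\cite{PS}). In the second case
it is a subalgebra of some $W(m;\n)$, and unless it is all of $W(m;\n)$ it is defined by a
volume, symplectic or contact form $\omega$.

Our subject is the \emph{deformations} of $G$. The classical algebras are rigid
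(Rudakov \cite{RUD}). Viviani treated the remaining cases in which $L$ is itself
restricted, the Melikian algebra included (\cite{VIV1,VIV2,VIV3,VIV4}). He asked for the
infinitesimal deformations of all the other simple group schemes
(\cite[Problems 3 and 4]{VIV5}) and for their versal deformations (\cite{VIV6}).
For non-restricted $L$, the closest earlier work concerns deformations of $L$ rather than
of $G$. Dzhumadil'daev and Kostrikin \cite{DK} settled $W(1;n)$, and Dzhumadil'daev
described the case $W(m;\n)$ and outlined a method for the Hamiltonian algebras
(\cite{DZ1,DZ2}).

Let $h(G)$ be the dimension of the space of infinitesimal deformations of $G$, and put
$N=n_1+\dots+n_m$. Twisted and untwisted forms are recalled in section 2.1.

\begin{theo}\label{main}
Let $p>7$. If $L$ is classical then $h(G)=0$. Otherwise $h(G)$ is as follows.
\begin{itemize}
\item[(i)] If $L$ is a Witt or a contact algebra, $h(G)=N+(m+1)(N-m)$.
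\item[(ii)] If $\omega$ is a twisted volume or symplectic form, $h(G)=N+m(N-m+1)$.
\item[(iii)] If $\omega$ is an untwisted volume form ($m\geq 3$),
$$h(G)=\begin{cases}
N+m(N-m)+\delta_{m,3} & \text{if $\omega$ is exact,}\\
N+m(N-m+1)+\delta_{m,3} & \text{otherwise.}\end{cases}$$
\item[(iv)] If $\omega$ is an untwisted symplectic form whose cohomology class has
rank $k$,
$$h(G)=N+\binom N2-\binom{m-k}2+h_0+\delta_{m,2}\left[\binom{N+1}3-1\right],$$
where
$$h_0=\begin{cases}
1 & \text{if $k=0$ and $p\nmid m+4$,}\\
N-m+1 & \text{if $k=0$ and $p\mid m+4$,}\\
2 & \text{if $k=2$, and $m=2$ or $p\mid m+2$,}\\
0 & \text{otherwise.}\end{cases}$$
\end{itemize}
\end{theo}

\begin{theo}\label{versal}
In every characteristic, the versal deformation ring of $G$ over the Witt vectors of $F$
is killed by $p$. If $p>7$, it is $F[[t_1,\dots,t_{h(G)}]]$ for classical $L$, in the
cases {\rm (i)} and {\rm (ii)}, and in the case {\rm (iii)} with $m\geq4$.
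\end{theo}

We do not determine the relations of the versal ring in the case (iv) and in the case
(iii) with $m=3$, and Theorem \ref{main} says nothing for $p\leq 7$.

Two of the terms deserve a comment. The term $\delta_{m,3}$ comes from the cocycle of the
divergence-free vector fields in dimension three that was found over $\mathbb R$ by Lecomte
and Roger \cite{LR}. It is present already for the restricted algebra $S(3)$, and is
missing from \cite[Theorem 1.2]{VIV1} and \cite[Theorem 1.2]{VIV4}. We therefore use these
two theorems only in four or more variables, and we treat $S(3)$ directly. The last term
in (iv) comes from cocycles indexed by cubic polynomials, which are absent in the
restricted case.

The idea of the proof is to decompose $\g$ under a torus chosen so that its centralizer is
an algebra of vector fields on a truncated polynomial ring, and so that every root space
has non-zero $p$-curvature. On such a root space a partial derivative is invertible, and
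the cohomology is governed by the stabilizer of a non-zero covector. Realizations of the
Cartan type algebras on group algebras are classical (see \cite{STR}). A related
decomposition of $W(1;n)$ was used to study deformations by Zusmanovich \cite{ZUS}.

Section 2 collects the known results that we use. In Section 3 we construct the models of
$\g$ and their cocycles, and we divide the proof into five steps. These occupy Sections
4 to 8.

\section{Notations}

Except in Proposition \ref{height}, we assume that $p>7$.

\subsection{Differential forms}

Let $\OO=\OO(m;\n)$ be the divided power algebra, $\m$ its maximal ideal, $\Omega^\bullet$
its de Rham complex and $\widehat\OO$ the complete divided power algebra in $m$ variables.
A volume or symplectic form is \emph{untwisted} if it lies in $\Omega^\bullet$. It is
\emph{twisted} if it lies in $u\Omega^\bullet$ for a unit $u\in\widehat\OO\setminus\OO$ with
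$du/u\in\Omega^1$. A form $dv/v$ with $v\in\OO^\times$ is \emph{logarithmic}. The following
facts are due to Kac, Tyurin, Wilson and Skryabin (see \cite[Chapter 6]{STR}, \cite{SKR}).

\begin{itemize}
\item[(F1)] The de Rham cohomology is the exterior algebra on $H^1$, which has dimension
$m$. The map $f\mapsto[f^{p-1}df]$ is a $p$-semilinear surjection $\m\to H^1$. Both
$\langle dx_i\rangle_F$ and $\langle x_i^{(p^{n_i}-1)}dx_i\rangle_F$ are complements to the
logarithmic forms in the group of closed $1$-forms.
\item[(F2)] The algebra of an untwisted volume form depends only on whether the form is
exact. Two untwisted symplectic forms with the same value at the origin and the same class
are equivalent.
\item[(F3)] Every twisted form is equivalent to one in $\exp(x_l)\Omega^\bullet$, for some
$l$, whose value at the origin is $dx_1\wedge\dots\wedge dx_m$, respectively
$\sum dx_i\wedge dx_{i'}$ for some pairing of the indices. Two twisted forms in the same
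$u\Omega^\bullet$ with the same value at the origin are equivalent.
\item[(F4)] Every contact algebra is isomorphic to a graded one. The algebra of a contact
form $\omega$ depends only on $\omega(0)$ and on $d\omega(0)$ modulo $\omega(0)$.
\end{itemize}

\subsection{The restricted algebras}

Let $A=A(n)=F[x_1,\dots,x_n]/(x_i^p)$, with maximal ideal again denoted by $\m$. Put
$x^\tau=\prod x_i^{p-1}$, $E=\sum x_i\partial_i$ and $\Delta=1-E/2$, and let $\int f$ be the
coefficient of $x^\tau$ in $f$. We denote by $W(n)$, $S(n)$, $H(n)$, $K(n)$ the restricted
simple algebras of Cartan type. The first three are graded, with component
$V=\langle\partial_i\rangle_F$ in degree $-1$, and except for $W(1)$ they are generated in
degrees $\leq1$. For $n=2r$ we write $\{\,,\}$ for the Poisson bracket and
$H_f=\{f,\cdot\}$, so that $H(n)=\ker(\int)/F$. For a volume or symplectic form $\omega$ on
$A$, let $Z$ be the algebra of the $X\in W(n)$ such that $i_X\omega$ is closed.
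We write $H^2_*$ for restricted cohomology.

\begin{itemize}
\item[(R1)] (\cite[section 7.1]{STR}.) We have $\Der W(n)=W(n)$. The derivations of $K(n)$
are given by the contact bracket with elements of $A(n)$. For $S(n)$ and $H(n)$ the
derivation algebra is $Z\oplus FE$. If $\omega$ is not exact, the derivation algebra of the
simple algebra of $\omega$ is $Z$.
\item[(R2)] (\cite{VIV1,VIV2,VIV4}.) Let $\Sq(\partial_i)$ be the cocycle obtained by
deforming $x_i^p=0$ to $x_i^p=\ep$. These $n$ classes form a basis of $H^2(W(n),W(n))$.
For $n\geq4$ they form a basis of $H^2_*(S(n),S(n))$, and $\dim H^2(S(n),S(n))=n+1$.
Together with the Moyal cocycle $\Phi$ of section 3.2, they form a basis of
$H^2_*(H(n),H(n))$, which is the part of negative degree of $H^2(H(n),H(n))$. Finally
$H^2(K(n),K(n))=H^2_*(K(n),K(n))$ has dimension $n$.
\item[(R3)] (\cite[Theorem 7.2.2]{STR}.) A graded simple algebra of Cartan type has
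codimension $N-m$ in its minimal $p$-envelope.
\end{itemize}

The form $\int fg$ identifies $H^2(H(n),F)$ with the skew outer derivations. By (R1), a
basis of this space is therefore given by
\begin{equation}\label{central}
\{f,g\}(0),\qquad \textstyle\int f x_i^{p-1}\{x_i,g\}\ \ (1\leq i\leq n),\qquad
\int f\Delta g\ \ (\text{only if } p\mid r+2).
\end{equation}
These cocycles are supported on pairs of polynomials of total degree $2$, $|\tau|-p+2$ and
$|\tau|$ respectively.

\subsection{Cohomology of Lie algebras}

We denote the coboundary by $\delta$. Let $\mathfrak l$ act transitively on $A(n)$, and let
$P$ be the stabilizer of the origin. Let $M$ be a free $A$-module with a compatible action,
and $M_0$ its fibre. There is a spectral sequence, compatible with products,
\begin{equation}\label{ss}
E_2^{s,t}=H^s_{\rm dR}(\mathcal H^t)\Longrightarrow H^{s+t}(\mathfrak l,M),
\end{equation}
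where $\mathcal H^t$ is a free $A$-module with a flat connection and with fibre
$H^t(P,M_0)$. In particular $E_2^{0,t}\subset H^t(P,M_0)$. This form of Shapiro's lemma
(compare \cite{FS}) is the Hochschild-Serre spectral sequence of the surjection of Lie
algebroids $A\otimes\mathfrak l\to W(n)$.

We often use that the dimensions of the spaces of cocycles, of invariants and of cohomology
classes are upper semicontinuous in families.

Let $\g$ be restricted with zero centre, and let $\ad'$ be the adjoint action for the
bracket $[\,,]+\ep c$. Then $(\ad' x)^p=\ad'(x^{[p]})+\ep D_x$ for a derivation $D_x$. Its
class $o(x)\in H^1(\g,\g)$ is $p$-semilinear in $x$, and $H^2_*(\g,\g)\subset H^2(\g,\g)$ is
defined by $o=0$ (see \cite[section 2.1]{VIV4}). If $H^1(\g,\g)=0$, then every deformation
of $\g$ is restricted. A family of centreless Lie algebras over a reduced variety is
restricted as soon as its closed fibres are.

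\section{Strategy of the proof of the Main Theorem}

\subsection{The models}

Let $\Gamma$ be an elementary abelian $p$-group of rank $\nu$, let $T=\Hom(\Gamma,F)$, and
let $a=(a_1,\dots,a_n):\Gamma\to F^n$ be an \emph{injective} homomorphism. The torus $T$
acts on
$$\A=A(n)\otimes F[\Gamma]=\bigoplus_{\gamma\in\Gamma}Ae^\gamma .$$
We let $W(n)$ act on $\A$ through $\partial_i=\partial/\partial x_i-x_i^{p-1}a_i$, so that
$\partial_i^p=a_i$. A flat connection of rank one on $A$ is determined up to isomorphism by
these $p$-th powers. So we are free to change coordinates, or to use
$\partial_i=\partial/\partial x_i+a_i^{1/p}$ instead. We extend $\int$ by zero on
$Ae^\gamma$, $\gamma\neq0$.

We shall need six kinds of \emph{models} $\g$. The first four are
$\g=T\ltimes\mathcal L$, where $\mathcal L$ is the following subalgebra of
$\A\otimes_AW(n)$.
\begin{itemize}
\item[(W)] The whole algebra.
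\item[(S)] The $X$ with $i_X\omega$ exact, where $\omega=dx_1\wedge\dots\wedge dx_n$ and
$n\geq3$.
\item[(S$'$)] The $X$ with $i_X\omega$ closed, where $\omega$ is a non-exact volume form on
$A$ and $n\geq3$.
\item[(H$'$)] The $X$ with $i_X\omega$ closed, where $\omega$ is a symplectic form on $A$
with non-degenerate class.
\end{itemize}
For the last two, let $n=2r\geq2$, $\hbar\in T$ and $\beta\in\Lambda^2T$. For
$f\in Ae^\gamma$ and $g\in Ae^{\gamma'}$ put
\begin{equation}\label{bracket}
[f,g]=\{f,g\}+\hbar(\gamma')\,g\Delta f-\hbar(\gamma)\,f\Delta g+\beta(\gamma,\gamma')fg.
\end{equation}
For $\beta=0$ this is the usual contact bracket. In general
$[fg,h]=f[g,h]+g[f,h]-fg\,\hbar(h)$, from which
$\cyc[[f,g],h]=-(\hbar\wedge\beta)fgh$. Here $h\in Ae^{\gamma''}$ and
$\hbar\wedge\beta=\cyc\beta(\gamma,\gamma')\hbar(\gamma'')$. Moreover
\begin{equation}\label{trace}
\textstyle\int[f,g]=-(r+2)\hbar(\gamma)\int fg.
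\end{equation}
When $\hbar\wedge\beta=0$ we put $\g=(T\ltimes\mathcal L)/F(1-\hbar)$. Here
$\mathcal L=\ker\int$ if $(r+2)\hbar=0$, and $\mathcal L=\A$ otherwise. The two remaining
models are:
\begin{itemize}
\item[(H)] $\hbar=0$, and $\beta$ is zero or has zero radical in $\Gamma$.
\item[(K)] $\beta=0$, $\Gamma\neq0$, and $\hbar$ is injective.
\end{itemize}

In each case $\g=\g_0\oplus\bigoplus_{\gamma\neq0}L_\gamma$ under $T$, and the centre is
zero. In the cases (H), (H$'$), (K) we have $L_\gamma=Ae^\gamma$. We put
$$\cc=\g_0/T,\qquad \bb=[\cc,\cc].$$
The algebra $\bb$ is simple. It is $W(n)$, $S(n)$, $H(n)$, $H(n)$ in the cases (W), (S),
(H), (K). The \emph{section} at $\gamma\neq0$ is the quotient of
$\g_0\oplus\bigoplus_jL_{j\gamma}$ by $\gamma^\perp\subset T$.

In the cases (S$'$) and (H$'$) we have $\cc=Z$. The proof of Proposition \ref{normal} gives
also a \emph{toral description}: $A=F[\Gamma_0]$ with $\Gamma_0$ of rank $n$, the form
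$\omega$ is invariant under $T_0=\Hom(\Gamma_0,F)$, and $\cc=T_0\ltimes\bb$. The algebra
$\bb$ is $\bigoplus_{\alpha\neq0}e^\alpha\alpha^\perp$ in the case (S$'$). In the case
(H$'$) it is $\bigoplus_{\alpha\neq0}Fe^\alpha$, with
$[e^\alpha,e^{\alpha'}]=\pi(\alpha,\alpha')e^{\alpha+\alpha'}$ for a non-degenerate
$\pi\in\Lambda^2T_0$.

\subsection{The cocycles}

Each model lies in a \emph{standard family}. We vary $a$, and we deform the relations of
$\A$ to $x_i^p=s_i$ and $(e^{\gamma_j})^p=1+\sigma_j$, where the $\gamma_j$ form a basis of
$\Gamma$. There are the following further parameters.
\begin{itemize}
\item[(W)] An element $D\in T$ near $0$. We identify $X$ with the unique field $X+fD$, in
$\A\otimes(V\oplus FD)$, such that $\dv X+Df+f=0$.
\item[(S$'$)] A closed $1$-form $\lambda$ on $A$. We take the $X$ for which
$\dv_\omega X+\lambda(X)$ is constant.
\item[(H, K)] The pair $(\hbar,\beta)$, subject to $\hbar\wedge\beta=0$. In the case (H) we
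keep $\hbar=0$ unless $p\mid r+2$.
\end{itemize}
The cocycle of a tangent vector is called a \emph{variation} of the parameters.

We need two more constructions. A multilinear operator that commutes with the $\partial_i$
has a \emph{symbol}, in which $\xi,\xi',\xi''$ stand for $\partial$ acting on the first,
second and third argument. In the cases (H) and (H$'$), let $\Phi$ be the Moyal cocycle
(\cite{VEY}). Its symbol is the cube of the symbol of the bracket, where for (H$'$) we use
a frame in $T_0$. In the cases (S) and (S$'$) with $n=3$, let $J_X$ be the Jacobian matrix
of $X$ and define
$$i_{\Phi(X,Y)}\omega={\rm tr}(dJ_X\wedge dJ_Y).$$
The right hand side is exact. It is a cocycle, being the cup square of the $1$-cocycle
$X\mapsto dJ_X$. On $S(3)$ the cocycle $\Phi$ has degree $-3$, it vanishes when an argument
has degree $\leq0$, and $\Phi(x_2^2\partial_1,x_1^2\partial_2)\neq0$. Its class is non-zero,
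because a primitive would give a non-zero $\mathfrak{sl}_3$-map $S(3)_2\to V$.

For a $2$-cochain $c$ put $J(c)=\cyc\big([c(f,g),h]+c([f,g],h)\big)$. For an antisymmetric
function $C$ on $\Gamma\times\Gamma$ put
$\partial C(\gamma,\gamma';\gamma'')=C(\gamma+\gamma',\gamma'')-C(\gamma,\gamma'')-
C(\gamma',\gamma'')$. The cochain $(f,g)\mapsto C(\gamma,\gamma')fg$ satisfies
\begin{equation}\label{JC}
J=\cyc\partial C(\gamma,\gamma';\gamma'')\,h[f,g]-(\hbar\wedge C)fgh.
\end{equation}
In particular, variations of $\beta$ make sense in the case (H$'$) too, where we set
$\hbar=\beta=0$.

Finally let $n=2$ and $\beta=0$, in the case (H) or (H$'$). Choose a commuting frame
$\partial_x,\partial_y$ (in $V$, respectively in $T_0$) such that
$\{f,g\}=f_xg_y-f_yg_x$ and $\partial_x$ is invertible on every $L_\gamma$. Let
$\chi:\Gamma\to F$ be any function with $\chi(0)=0$. Let $\psi$ act as
$\chi(\gamma)\partial_x^{-1}$ on $L_\gamma$ and as zero on $A$, and put
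$$c_\chi(f,g)=f_x\psi(g)-\psi(f)g_x+\tfrac12\psi(fg_x-f_xg)+
\tfrac12(\chi(\gamma)-\chi(\gamma'))fg .$$
Write $\chi^{(3)}=\chi(\gamma+\gamma'+\gamma'')-\cyc\chi(\gamma+\gamma')+\cyc\chi(\gamma)$,
and define $\psi^{(3)}$ in the same way from the symbol of $\psi$. Since
$\psi\xi_x=\chi$, the symbol $C$ of $c_\chi$ satisfies
$\partial C=\psi^{(3)}\xi''_x-\frac12\chi^{(3)}$. Formula (\ref{JC}) applies to symbols as
well, and $\cyc(\xi_x\xi'_y-\xi_y\xi'_x)\xi''_x=0$. Therefore
\begin{equation}\label{Jchi}
J(c_\chi)=-\tfrac12\chi^{(3)}\cyc h[f,g].
\end{equation}

\subsection{The steps}

Let $\C$ be the complex of the $T$-invariant cochains of $\g$, with values in $\g$, that
vanish when an argument lies in $T$. Since the centre of $\g$ is zero, we have
$H^1(\C)=H^1(\g,\g)$ and $H^2(\C)\subset H^2(\g,\g)$. A torus lifts to every restricted
deformation, so $H^2_*(\g,\g)\subset H^2(\C)$. Restriction to $\g_0$ maps $\C$ onto the
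cochain complex of $\cc$. If $\K$ is the kernel, we get the exact sequence
\begin{equation}\label{les}
H^1(\K)\to H^1(\g,\g)\to H^1(\cc,\cc)\to H^2(\K)\to H^2(\C)\to H^2(\cc,\cc).
\end{equation}
The last map sends restricted classes to restricted classes.

\underline{STEP I}: The deformations of $G$ are the restricted deformations of its Lie
algebra (Proposition \ref{height}). Unless $\omega$ is twisted, $L$ is the derived algebra
of a model (Proposition \ref{normal}).

\underline{STEP II}: We compute the deformations of $L_\gamma$ as a projective
representation of $\bb$ (Proposition \ref{modules}).

\underline{STEP III}: We compute $H^1(\K)$ and $H^2(\K)$ (Proposition \ref{kernel}).

\underline{STEP IV}: We compute $H^2_*(\cc,\cc)$ (Proposition \ref{base}).

\underline{STEP V}: We show that the classes found are restricted (Proposition
\ref{restricted}), and we reach the twisted forms by deformation.

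\section{Step I: Reduction to the models}

\begin{pro}\label{height}
Let $p$ be arbitrary. Let $G'$ be a flat deformation of $G$ over a local Artinian ring $R$
with residue field $F$. Then $pR=0$ and $G'$ has height one.
\end{pro}
\begin{proof}
By induction on the length, we may assume this over $R/I$, where $I$ is an ideal killed by
the maximal ideal. Thus $p\in I$. Since $\g$ is not a torus, $G$ contains $\alpha_p$. Write
$F[G]=F[y_1,\dots,y_d]/(y_i^p)$, where $y_1$ restricts to the additive coordinate $y$ of
$\alpha_p$ and the other $y_i$ restrict to zero. Lift the $y_i$ to the augmentation ideal
of $G'$. Then $f_i=y_i^p$ lies in $I\otimes F[G]$.

The coproduct of $y_i$ is $y_i\otimes1+1\otimes y_i$ plus a combination of monomials
$y^b\otimes y^{b'}$ with $b,b'\neq0$. The $p$-th powers of these monomials vanish, because
$I^2=0$. Raise the coproduct of $y_1$ to the $p$-th power and restrict to
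$\alpha_p\times\alpha_p$. We get
$$f_1(y+y')-f_1(y)-f_1(y')=p\cdot\sum_{j=1}^{p-1}\frac1p\binom pj y^j y'^{\,p-j}.$$
The left hand side has degree less than $p$, so $p=0$ in $R$. The same computation now
shows that each $f_i$ is primitive. As $\Hom(G,\mathbb G_a)=0$, we get $f_i=0$.
\end{proof}

By \cite[Expos\'e VII$_A$, section 7]{SGA}, the deformations of $G$ are therefore those of
its restricted Lie algebra, and $h(G)=\dim H^2_*(\g,\g)$. This proves the first assertion
of Theorem \ref{versal}. Together with \cite{RUD}, it also settles the classical case.

\begin{pro}\label{normal}
Let $L$ be as in Theorem \ref{main} {\rm (i)}, {\rm (iii)} or {\rm (iv)}. Then $L=[\g,\g]$
for a model $\g$ with $n+\nu=N$, of the following kind.
\begin{itemize}
\item Witt algebras: {\rm (W)}, with $n=m$.
\item Contact algebras: {\rm (K)}, with $n=m-1$.
\item Volume forms: {\rm (S)} if $\omega$ is exact and {\rm (S$'$)} if not, with $n=m$.
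\item Symplectic forms: {\rm (H$'$)} with $n=m$ if $k=m$, and otherwise {\rm (H)} with
$n=m-k$ and $\beta$ of rank $k$.
\end{itemize}
\end{pro}
\begin{proof}
In the first three items put $k=0$ for Witt algebras and exact volume forms, $k=1$ for
contact forms, and $k=m$ for non-exact volume forms. The value at the origin and the class
of a closed $1$-form can be prescribed independently. So by (F2) and (F4) there are
$y_1,\dots,y_{m-k}\in\m$ and closed forms $\theta_1,\dots,\theta_k$ such that
$(dy_i,\theta_j)$ is a basis of $\Omega^1$, and such that $\omega$ may be replaced by the
appropriate one of
$$\bigwedge dy_i,\qquad\bigwedge\theta_j,\qquad
\sum dy_i\wedge dy_{i'}+\sum\theta_j\wedge\theta_{j'},\qquad
\theta_1+\tfrac12\sum(y_idy_{i'}-y_{i'}dy_i).$$
We claim that a general choice has two more properties:
\begin{enumerate}
\item the classes $[y_i^{p-1}dy_i]$ and $[\theta_j]$ form a basis of $H^1$;
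\item if $0<k<m$, neither $\langle dy_i\rangle_F$ nor $\langle\theta_j\rangle_F$ contains a
non-zero logarithmic form.
\end{enumerate}
The first follows from (F1), since the $y_i$ span a general subspace of $\m/\m^2$. For the
second, fix the coefficients of a non-zero combination. Move the basis at the origin
through its admissible positions, by adding constant forms. The value of the combination at
the origin sweeps out an open orbit of dimension $m$, and by (F1) at most one value makes
it logarithmic. The coefficients depend on fewer than $m$ parameters, so a general choice
works. For the multiples of $\theta_1$ in the contact case, we move the class of $\theta_1$
instead of its value.

The dual frame $(\partial_i,D_j)$ consists of commuting derivations. They generate an
abelian restricted algebra $\mathfrak t$ that leaves no proper non-zero ideal of $\OO$
invariant. The corresponding commutative group scheme acts faithfully and transitively on
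${\rm Spec}\,\OO$, hence simply transitively. Thus $\OO=u(\mathfrak t)^*$ is the tensor
product of a group algebra $F[\Gamma]$ and of algebras $\OO(1;l)$.

The primitive elements are the $y\in\m$ whose differential has constant coefficients in our
basis. They form $\langle y_i\rangle_F$. If some $l$ were greater than $1$, then for a
primitive $y\neq0$ the form $y^{p-1}dy$ would be exact modulo forms with constant
coefficients, against (1). Hence $\OO=F[y_i]/(y_i^p)\otimes F[\Gamma]$, with
$\partial_i-\partial/\partial y_i\in T$ and $D_j\in T$.

If $k<m$, this is a model. Indeed, (2) applied to $de^\gamma/e^\gamma$ says that $a$ is
injective and that the $D_j$ separate the points of $\Gamma$ (for $k=0$ the injectivity of
$a$ is automatic). We have $\hbar=D_1$, respectively $\beta=\sum D_j\wedge D_{j'}$.

If $k=m$, then $\OO$ is the group algebra of a finite subgroup that spans the dual of
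$\langle D_j\rangle_F$. Write this subgroup as $\Gamma_0\times\Gamma$, with $\Gamma_0$
generated by a basis, and take $A=F[\Gamma_0]$. For $\gamma\neq0$ the module $Ae^\gamma$
has no horizontal section, so $a$ is injective.
\end{proof}

\section{Step II: Deformations of the root spaces}

Fix $\gamma\neq0$ and put $M=L_\gamma$. The following are $1$-cocycles of $\bb$ with values
in $\End(M)/F$:
\begin{itemize}
\item multiplication by $\theta(X)$, for $\theta=x_i^{p-1}dx_i$ (the variations of $a$);
\item multiplication by $\dv X$, in the case (W) (the variation of $D$);
\item multiplication by $\Delta f$, in the cases (H) and (K) (the variation of $\hbar$);
\item $\zeta(f)=\partial_x^{-1}f_{xx}\partial_x^{-1}$, in the cases (H) and (H$'$) with
$n=2$.
\end{itemize}
The last one is the cocycle of the exact de Rham sequence
$0\to M\to M\otimes\Omega^1\to M\to0$, split by $g\mapsto(\partial_x^{-1}g)\,dy$. So its
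class does not depend on the frame. Note that $c_\chi(f,\cdot)=\chi(\gamma)\zeta(f)$ on $M$
for $f\in A$.

\begin{pro}\label{modules}
We have $\End_\bb M=F$. The above classes are independent in $H^1(\bb,\End(M)/F)$. They
span it, except possibly in the case {\rm (K)} with $n=2$.
\end{pro}
\begin{proof}
Lift a cocycle to a map $z:\bb\to\End M$, and put $\kappa=\delta z\in Z^2(\bb,F)$.

\smallskip
\fbox{(W) with $n\geq2$, (S), (H)} The module $M$ is free over
$R=F[\partial_1,\dots,\partial_n]/(\partial_i^p-a_i(\gamma))$. This is a truncated
polynomial ring centred at the \emph{non-zero} point $\alpha=a(\gamma)^{1/p}$ of $V^*$. So
$\bb_0$ acts transitively on $R$. Let $\q$ be the stabilizer of $\alpha$, and let $U$ be the
fibre of $M$. It is $V$, $\alpha^\perp$ and $F$ in the three cases. Lemma \ref{small} below
gives $\End_{V+\bb_0}M=F$.

(a) We may assume that $\kappa$ vanishes on $\bb_i\times\bb_j$ for $i+j\leq2$, and in the
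case (H) for $i+j\leq3$. For (H) this follows from (\ref{central}), after subtracting from
$z$ a multiple of $\Delta$, which accounts for the class $\{f,g\}(0)$. For (W) and (S), the
weights of the diagonal torus leave only $i+j=0$. That component is a coboundary, because
$H^2(\bb_0,F)=0$ and every invariant pairing $V\times\bb_1\to F$ is a multiple of
$\dv[\,,]$.

(b) The $p$-th powers of the deformed operators $\partial_i$ commute with $V+\bb_0$, so
they are scalars. After subtracting a variation of $a$, they are undeformed. The deformed
module is then free over $R[\ep]$, and we may assume that $z(V)=0$.

(c) Now $z$ restricts to a cocycle $\bb_0\to\End_RM$. We apply (\ref{ss}) and Lemma
\ref{small}. The cocycles $\dv$ and $\zeta$ vanish on $V$ and give non-zero classes in
$H^1(\q,\End U)$. After subtracting a multiple of them and a coboundary, $z|_{\bb_0}$ comes
from a closed form on $R$. It is then the effect of the substitution
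$$x_i\mapsto x_i+\ep c_i(\partial_i-\alpha_i)^{p-1},\qquad c_i\in F.$$
This substitution preserves the commutation relations and gives $x_i^p=\pm\ep c_i$. So it
defines a cocycle $z_c$ of the algebra of \emph{polynomial} vector fields of the same type
as $\bb$. The two algebras agree in the low degrees used in (d).

(d) The difference $z-z_c$ vanishes on $V+\bb_0$. Its restriction to $\bb_1$ is thus an
equivariant map to $\End_RM$, determined by an element of $\Hom_\q(\bb_1,\End U)$. By Lemma
\ref{small} it is zero, or else $\bb$ is $S(3)$ or $H(n)$ and it equals $t\,\Phi(X,\cdot)$
for some $t\in F$. In the latter case, $z'=z-z_c-t\Phi$ vanishes in degrees $\leq1$, and in
low degrees $\delta z'(X,Y)$ is $\pm t$ times the action of $\Phi(X,Y)$. Let $j$ be minimal
with $\Phi(\bb_1,\bb_{j-1})\neq0$, so that $j=2$ for $S(3)$ and $j=3$ for $H(n)$. Then $z'$
vanishes in degrees $<j$, and it gives a $\bb_0$-map $\bb_j\to V$ that sends $[X,Y]$ to
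$\pm t\Phi(X,Y)$. The module $\bb_j$ is simple and different from $V$. Hence $t=0$.

(e) Therefore $z=z_c$, modulo scalars, on the polynomial algebra generated in degrees
$\leq1$. This algebra contains $x_i^pX$ for a suitable $0\neq X\in V$. For $i=1$, one
obtains it by bracketing repeatedly with $x_1^2\partial_1$ in the case (W), with
$x_1x_3\partial_2$ and $x_1x_2\partial_3$ in the case (S), and with $x_1^2x_{1'}$ (starting
from $x_1^3x_{1'}$) in the case (H). This element is zero in $\bb$, while $z_c$ sends it to
$\pm c_iX$. Hence $c=0$, and $z$ is trivial.

The listed classes are independent, since they are detected in turn in (a), (b) and (c).

\smallskip
\fbox{(W) with $n=1$} We use the method of Kaplansky and Santharoubane \cite{KS}. Put
$\ell_j=(1+x_1)^{j+1}\partial_1$. The module $M$ has a basis $v_x$, where $x$ runs through a
non-zero coset of $\mathbb F_p$, with $\ell_jv_x=(x-j)v_{x+j}$. We may assume that
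$z(\ell_j)v_x=z_j(x)v_{x+j}$ and that $\kappa(\ell_1,\ell_{-1})=0$. The two listed cocycles
are $z_j=1$ and $z_j=j+1$, up to coboundaries and non-zero factors. They move the
eigenvalues of $\ell_0$ and of the Casimir operator of
$\langle\ell_0,\ell_{\pm1}\rangle_F$ independently.

Let now $j$ run through $\mathbb Z$, and $x$ through a formal coset of $\mathbb Z$. After
subtracting the two cocycles and rescaling the $v_x$, we have $z_0=z_{\pm1}=0$. Then
$z(\ell_2)$ commutes with $\ell_{-1}$, so $z_2=c/((x+2)(x+3))$. The brackets with $\ell_1$
give, for $j=2,3,4$,
$$(j-1)z_{j+1}(x)=(x+j-1)z_j(x)-(x-1)z_j(x+1).$$
The relation $[\ell_2,\ell_3]=\ell_5$ gives
$$z_5(x)=(x-3)z_2(x+3)-(x-1)z_2(x)+(x+1)z_3(x)-(x-2)z_3(x+2).$$
Both sides are rational functions that vanish at infinity and have at most simple poles at
$-2,\dots,-6$. They agree at $p$ points, so they are equal. Their residues at $-6$ are
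$-35c$ and $-31c$. Hence $c=0$, and by symmetry $z_{-2}=0$. Thus $z$ is scalar. The
rescaling has period $p$ because $\ell_p=\ell_0$, so it is defined on $M$.

\smallskip
\fbox{(K), (S$'$), (H$'$)} We use a one-parameter group of linear substitutions that fixes
$a(\gamma)$. In the case (K), a group of conformally symplectic substitutions contracts
$\hbar(\gamma)$ to $0$. In the case (S$'$), choose coordinates in which $a_n(\gamma)=0$ and
$\omega=(1+tx^\tau)\,dx_1\wedge\dots\wedge dx_n$. Rescaling $x_n$ contracts $t$ to $0$. In
the case (H$'$), by (F2) we can choose coordinates in which $a(\gamma)$ has only its first
component non-zero and
\begin{equation}\label{omegab}
\omega=\omega_0+b,\qquad b=\sum_{i<j}b_{ij}(x_ix_j)^{p-1}dx_i\wedge dx_j,
\end{equation}
with $\omega_0$ standard. Give $x_1$ weight $0$, its conjugate weight $2$, and the other
variables weight $1$. This contracts $b$ to $0$, and $\bb$ to $A/F=H(n)+Fx^\tau$, whose
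$H^1$ is that of $H(n)$.

By semicontinuity $\End_\bb M=F$, and the dimension of $H^1$ is at most that in the limit.
The space of coboundaries has constant dimension, so the listed classes stay independent.

It remains to see that in the case (H$'$) the dimension is strictly smaller than in the
limit. Otherwise every homogeneous cocycle of the limit is the term of lowest weight of a
cocycle of $\bb$. Let $\lambda_0$ be the linear primitive of $\omega_0$. The cochain
$\tilde\Delta f=f-\lambda_0(H_f)$ has lowest term $\Delta$, and its coboundary is
multiplication by $b(H_f,H_g)$. Subtract cocycles of $\bb$ from $\tilde\Delta$, in order of
increasing weight. We find that the lowest term $b_0(H_f,H_g)$ is a coboundary in the
limit. In particular
$$b_0(\partial_i,\partial_j)\in[\partial_i,\End M]+[\partial_j,\End M]+F.$$
Use $\partial_i=\partial/\partial x_i+\alpha_i$, apply both sides to $e^\gamma$, and take
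the coefficient of $(x_ix_j)^{p-1}e^\gamma$. The right hand side gives zero. So $b_0=0$,
which is absurd.
\end{proof}

\begin{lem}\label{small}
In the first case of the above proof, $\End_\q U=F$. The space $H^1(\q,\End U)$ has
dimension $1$ for $W(n)$ and $H(2)$, and is zero otherwise. The space
$\Hom_\q(\bb_1,\End U)$ has dimension at most $1$ for $H(n)$ and $S(3)$, and is zero
otherwise.
\end{lem}
\begin{proof}
The first assertion is clear.

For $H(n)$, the algebra $\q$ is perfect if $n\geq4$ and has dimension $1$ if $n=2$. It
contains the nilradical of a Borel subalgebra, over which the space $\bb_1$ of cubic forms
is cyclic.

For $S(n)$ we have $\q=\mathfrak{sl}(U)\ltimes U$, and the radical acts trivially on $U$.
We have $H^1(\mathfrak{sl}(U),\mathfrak{gl}(U))=0$ and
$\Hom_{\mathfrak{sl}(U)}(U,\mathfrak{gl}(U))=0$. The coinvariants of $\bb_1$ under the
radical are $S^2U^*$, and this module maps non-trivially to $\mathfrak{gl}(U)$ only if
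$\dim U=2$.

For $W(n)$ we have $\q=\mathfrak{gl}_{n-1}\ltimes\mathfrak n$, and we may restrict to
weight zero for the identity of $\mathfrak{gl}_{n-1}$. In that weight
$H^1(\mathfrak n,\End V)=0$, and $H^0(\mathfrak n,\End V)$ consists of the scalars. This
leaves only the trace of $\mathfrak{gl}_{n-1}$. A $\q$-invariant in
$\bb_1^*\otimes\End V$ would be a highest weight vector of weight $(0,\dots,0,1)$. This
weight is not dominant, which is impossible in a tensor product of five copies of $V$ or
$V^*$ when $p>7$.
\end{proof}

\section{Step III: Deformations that are trivial on the centralizer}

A cocycle $c$ of $\K$ defines, for each $\gamma\neq0$, a class
$z_\gamma\in H^1(\bb,\End(L_\gamma)/F)$. Let $\mathcal P\subset H^2(\K)$ be the subspace
where every $z_\gamma$ is a combination of the classes of Proposition \ref{modules}. Thus
$\mathcal P=H^2(\K)$, except possibly in the case (K) with $n=2$. This exception will be
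removed in section 8.

\begin{pro}\label{kernel}
We have $H^1(\K)=0$. The space $\mathcal P$ is the direct sum of the $(n+1)\nu$-dimensional
space of variations of $a$ and $\sigma$, and of the following spaces.
\begin{itemize}
\item[(W)] The variations of $D$, of dimension $\nu$.
\item[(K)] The variations of $(\hbar,\beta)$, of dimension $2\nu-1$.
\item[(H, H$'$)] The variations of $\beta$, of dimension $\binom\nu2$.
\item[(H)] If $p\mid r+2$: the variations $\dot\hbar$ of $\hbar$ with
$\dot\hbar\wedge\beta=0$.
\item[(H, H$'$)] If $n=2$ and $\beta=0$: a copy of the space of polynomial functions $\chi$
on $\Gamma$ of degree $\leq3$ with $\chi(0)=0$, of dimension $\binom{\nu+3}3-1$.
\end{itemize}
\end{pro}
\begin{proof}
A derivation in $\K$ kills $[\g_0,\g_0]$. So it is a scalar on each $L_\gamma$. These
scalars are additive in $\gamma$, and the derivation comes from $T$. Hence $H^1(\K)=0$.

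Let $c$ represent a class of $\mathcal P$, and let $\kappa:\bb\times\bb\to T$ be its
restriction. For the moment we allow values in the larger algebra obtained by replacing
$\ker\int$ with $\A$.

Let $\dot\hbar(\gamma)$ be the coefficient of $\Delta$ in $z_\gamma$. It is determined by
the class of $\gamma\circ\kappa$, so it is additive in $\gamma$. Subtract from $c$ the
corresponding variation of (\ref{bracket}). Its image under $J$ is
$-(\dot\hbar\wedge\beta)fgh$. Let $\chi(\gamma)$ be the coefficient of $\zeta$, and
subtract $c_\chi$ if $\beta=0$. By (\ref{Jchi}), $J(c)$ still vanishes when an argument
lies in $\g_0$.

The other cocycles of Proposition \ref{modules} are cocycles with values in $\End M$. So
the scalar part $\lambda_\gamma$ of $c$ on $\bb\times L_\gamma$ satisfies
$\delta\lambda_\gamma=\pm\gamma\circ\kappa$. As $\bb$ is perfect, $\lambda_\gamma$ is
additive in $\gamma$, and a coboundary removes both $\lambda$ and $\kappa$. By Lemma
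\ref{bilinear}(b) below, the variations of $a$ and $D$ that occur are additive in $\gamma$,
and we subtract them. If $\beta\neq0$, Lemma \ref{bilinear}(c) gives $\chi=0$. So we may
assume that $c$ vanishes on $\bb\times\bb$ and on every $\bb\times L_\gamma$.

Now $c$ is $\bb$-invariant on $L_\gamma\times L_{\gamma'}$. By Lemma \ref{bilinear}(a),
$$c(f,g)=C_1(\gamma,\gamma')[f,g]+C_0(\gamma,\gamma')fg+\vartheta(f,g).$$
Here $C_1$ is symmetric, and $C_0$ is antisymmetric and absent in the cases (W), (S),
(S$'$). The term $\vartheta$ is an invariant pairing with values in $T$, present only for
$\gamma+\gamma'=0$. We extend $C_0$ and $C_1$ by zero when an argument is $0$.

Let $y\in\g_0$. The operator $c(y,\cdot)$ on $L_\gamma$ commutes with the perfect algebra
$\bb$ up to scalars, so it is a scalar. The cocycle condition for $(y,f,g)$ shows that this
scalar is additive in $\gamma$. After another coboundary we have $c(\g_0,\cdot)=0$.

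Take a triple of degrees $(\gamma,-\gamma,\gamma'')$ with $\gamma''\neq0,\pm\gamma$. The
cocycle condition expresses $\gamma''(\vartheta(f,g))h$ as a differential operator of order
at most $4$. So $\vartheta(f,\cdot)=0$ whenever $f$ vanishes to order $5$ at the origin.
Such elements generate $L_\gamma$ under $\bb$. Hence $\vartheta=0$.

By (\ref{JC}) and (\ref{Jchi}), the cocycle condition for the original $c$ now reads
\begin{multline*}
\cyc\big(C_1(\gamma,\gamma')+C_1(\gamma+\gamma',\gamma'')\big)[[f,g],h]
+\cyc\big(\partial C_0(\gamma,\gamma';\gamma'')-\tfrac12\chi^{(3)}\big)h[f,g]\\
=(\hbar\wedge C_0+\dot\hbar\wedge\beta)fgh .
\end{multline*}
The only linear relation among the leading symbols of the three double brackets is the
Jacobi identity. Hence their three coefficients are equal, which means that $C_1$ is a
symmetric $2$-cocycle of $\Gamma$. Modulo coboundaries such cocycles form
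${\rm Ext}(\Gamma,F)$, which consists of the variations of $\sigma$. The three operators
$h[f,g]$ and the operator $fgh$ are independent. Therefore
$$\partial C_0=\tfrac12\chi^{(3)},\qquad \hbar\wedge C_0+\dot\hbar\wedge\beta=0.$$
In the case (H) we must also require that $\int c=0$. By (\ref{trace}) and the definition
of $c_\chi$, this says that
\begin{equation}\label{top}
(r+2)\dot\hbar(\gamma)=C_0(\gamma,-\gamma)+\tfrac32\big(\chi(\gamma)-\chi(-\gamma)\big).
\end{equation}

If $\chi=0$, then $C_0\in\Lambda^2T$, and we obtain exactly the variations of
$(\hbar,\beta)$ in the statement.

Let $\chi$ be arbitrary, so that $r=1$ and $\hbar=\beta=0$. Put
$\chi^{(2)}=\chi(\gamma+\gamma')-\chi(\gamma)-\chi(\gamma')$. Then
$C_0-\frac12\chi^{(2)}$ is additive in its first argument. By antisymmetry, $\chi^{(2)}$ is
the sum of a function additive in $\gamma$ and a function additive in $\gamma'$. So the
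fourth differences of $\chi$ vanish, and $\chi=\chi_1+\chi_2+\chi_3$ with $\chi_j$ a form
of degree $j$. Conversely, let $\chi_3(\gamma)=Q(\gamma,\gamma,\gamma)$ with $Q$ symmetric
and triadditive. Then
$$C_0=\tfrac32\big(Q(\gamma,\gamma,\gamma')-Q(\gamma,\gamma',\gamma')\big)$$
is a solution, unique modulo $\Lambda^2T$. Condition (\ref{top}) becomes
$\dot\hbar=\chi_1$.

Finally, suppose that a combination of the listed cocycles is $\delta\varphi$, with
$\varphi\in\K$. By Proposition \ref{modules}, it involves no variation of $a$, $D$, $\hbar$
and no $\chi$. Then $\varphi$ is a scalar on each $L_\gamma$. So $C_0=0$ and $C_1$ is a
coboundary. This proves the independence.
\end{proof}

\begin{lem}\label{bilinear}
Let $\gamma,\gamma'\neq0$, and put $M_1=L_\gamma$ and $M_2=L_{\gamma'}$. If
$\gamma+\gamma'\neq0$, put $M_3=L_{\gamma+\gamma'}$. Otherwise put $M_3=W(n)$ in the case
{\rm (W)} and $M_3=Z$ in the other cases.
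\begin{itemize}
\item[(a)] Every $\bb$-invariant bilinear map $\mu:M_1\times M_2\to M_3$ is a multiple of
the bracket in the cases {\rm (W), (S), (S$'$)}. It is a combination of the bracket and the
product in the other cases.
\item[(b)] Let $\gamma+\gamma'\neq0$, and deform the $M_i$ by variations of $a$ and $D$ (in
the case {\rm (H)}, also by multiples of $\zeta$). If the bracket extends to the deformed
modules, then the variations of $a$ and $D$ on $M_3$ are the sums of those on $M_1$ and
$M_2$.
\item[(c)] In the case {\rm (H)} with $n=2$ and $\beta(\gamma,\gamma')\neq0$, deform $M_i$
by $t_i\zeta$. If the bracket extends, then $t_1=t_2=t_3=0$.
\end{itemize}
\end{lem}
\begin{proof}
We begin with (a).

\smallskip
\fbox{(W)} The map $\mu$ is determined by its value at the origin. The part of highest
order of this value is a $W(n)_{\geq0}$-invariant map $\mu_0:W(n)\times W(n)\to V$. So it
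is enough to show that $\mu_0$ is unique up to a scalar. It is determined by
$\mu_0(V,\cdot)$, since $V$ generates $W(n)$ under $W(n)_{\geq1}$.

By weights, $\mu_0(\partial_n,\cdot)$ is supported on $W(n)_0$ and on the fields
$x_i^{p-1}x_jx_n\partial_j$ with $i\neq j,n$. The latter lie in the image of
$\ad(x_i^{p-1}\partial_n)$, which kills $\partial_n$, so they contribute nothing. The same
holds for the other $\partial_i$. Thus on $V\times W(n)_0$ and on $W(n)_0\times V$ the map
$\mu_0$ is a combination of $[X,v]$ and $\dv(X)v$. For $n\geq2$, invariance under $W(n)_1$
on $V\times V$ excludes the divergence terms. For $n=1$ the two terms are proportional.

\smallskip
\fbox{(H), (H$'$), (K), with $\gamma+\gamma'\neq0$} Let $y$ be a general linear function,
or a general element of $A$ in the case (H$'$). A polynomial $f(y)$ acts on $M_i$ as
$f'(y_i)X_i+\hbar_if(y_i)$. Here $y_i$ is multiplication by $y$, and
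$X_i=H_y-\hbar_iy/2$ commutes with $y_i$. The operator $X_i$ is invertible because $a$ is
injective. In the case (H$'$), this is seen for each $i$ from the contraction of section 5.

Regard all these as commuting operators on $\Hom(M_1\otimes M_2,M_3)$. The invariance
relation is linear in $f$, so we may take $f=(y-y_3)^j$. With $u=y_1-y_3$ and
$v=y_2-y_3$, the values $j=1,2,3$ show that $\mu$ is killed by
\begin{gather*}
X_1+X_2-X_3+\hbar_1u+\hbar_2v,\qquad u(2X_1+\hbar_1u)+v(2X_2+\hbar_2v),\\
u^2(3X_1+\hbar_1u)+v^2(3X_2+\hbar_2v).
\end{gather*}
Eliminate $v$. Then $\mu$ is killed by $u^2(3X_1X_3X_2^{-1}+\text{nilpotent})$. Hence
$u^2\mu=0$, and likewise $v^2\mu=0$. Polarizing in $y$, we see that $\mu$ is a differential
operator of order $\leq1$ in each argument.

The $\mathfrak{sp}_n$-invariant bilinear forms on $1$-jets are spanned by the product and
the bracket. By transitivity $\mu=\varphi_0(fg)+\varphi_1([f,g])$, where the $\varphi_j$
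are $A$-linear and invariant. So they are scalars.

\smallskip
\fbox{(S), with $\gamma+\gamma'\neq0$} Choose coordinates so that $\partial_n$ is
invertible on the three modules. A divergence-free field is then determined by its
component along $V'=\langle\partial_1,\dots,\partial_{n-1}\rangle_F$. On this component,
$f(x_1,\dots,x_{n-1})\partial_n$ acts as the scalar operator $f\partial_n$. The previous
argument shows that the symbol of $\mu$ has degree $\leq1$ in $\xi|_{V'}$ and in
$\xi'|_{V'}$. Invariance under $x_i\partial_n$ shows that it depends on these only through
$\eta=\xi_n'\xi-\xi_n\xi'$. By invariance under $\mathfrak{sl}(V')$,
$$\mu(v,w)=\varphi_1\,\eta(v)w+\varphi_2\,\eta(w)v,\qquad v,w\in V',$$
where the $\varphi_j$ are functions of $\xi_n$ and $\xi_n'$.

The bracket has $\varphi_1=-1/\xi_n$ and $\varphi_2=-1/\xi'_n$. No non-zero multiple of
$\eta(v)w$ is invariant under $x_1^2\partial_2$, since $\dv(v)w$ is invariant and the
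derivative of $w$ along $v$ is not. So $\mu$ is $\varphi(\xi_n,\xi_n')$ times the bracket.
Invariance under $x_n\partial_1$ says that
$\xi_1\,\partial\varphi/\partial\xi_n+\xi_1'\,\partial\varphi/\partial\xi_n'$ kills the
symbol of the bracket. Hence $\varphi$ is constant.

\smallskip
\fbox{(S), (H), with $\gamma+\gamma'=0$} View $\mu$ as a map $Z^*\to\Hom(M_1,M_2^*)$. Every
non-zero submodule of $Z$ contains $\bb$. So $Z^*$ is generated by the dual $Y$ of the
component of highest degree of $\bb$.

For (S), the space $Y\cong\Lambda^2V^*$ is killed by $V$. So $\mu$ is determined by an
element of
$$\Hom_\q(\Lambda^2V^*\otimes U,U^*)=\Hom_{\mathfrak{sl}(U)}(\Lambda^2U^*,U^*\otimes U^*)=F.$$
For (H), we have $M_2^*=M_1$ and $Y\cong V$, and $V$ maps $Y$ to an invariant line. This
line goes to a scalar. If that scalar is zero, $Y$ goes into $R$, and $\mu$ is determined
by an element of $\Hom_\q(V,F)=F$. So the dimension is at most $2$.

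The remaining cases of (a) follow by semicontinuity from the contractions of section 5.
For (S$'$) we can fix both $a(\gamma)$ and $a(\gamma')$, because $n\geq3$.

\smallskip
We prove (b). In the cases (W), (S), (H), (K), the variations are read off from the scalars
by which $X^p$ (for $X\in V$) and $(x_1\partial_1)^p-x_1\partial_1$ act. These operators
are derivations of the bracket, whence the claim. For (S), this says that
$\theta\mapsto\theta(X)[\,,]$ embeds $H^1_{\rm dR}$ in
$H^1(\bb,\Hom(M_1\otimes M_2,M_3))$. By (a), the space of coboundaries has constant
dimension along the contraction, so the same is true for (S$'$).

For (H$'$) we may assume that only $M_3$ is deformed, to a module with connection $M_3'$.
The proof of (a) applies to the extended bracket $M_1\times M_2\to M_3'$. It yields a
horizontal section $\varphi_1:M_3\to M_3'$, so the variation is zero.

We prove (c). Write the extended bracket as $[\,,]+\ep\mu$. Since $\zeta$ vanishes on $V$
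and on the functions of $y$, the proof of (a) shows that the symbol of $\mu$ has degree
$\leq1$ in $\xi_y$ and in $\xi'_y$. Invariance under $x^2/2$ gives
$$\Big(\xi_y\frac{\partial}{\partial\xi_x}+\xi_y'\frac{\partial}{\partial\xi_x'}\Big)\mu=
\pm\big(\xi_x\xi_y'-\xi_y\xi_x'+\beta(\gamma,\gamma')\big)
\Big(\frac{t_1}{\xi_x^2}+\frac{t_2}{\xi_x'^2}-\frac{t_3}{(\xi_x+\xi_x')^2}\Big).$$
The term of degree zero in $\xi_y,\xi'_y$ shows that the last factor vanishes. Hence all
$t_i=0$.
\end{proof}

\section{Step IV: Deformations of the centralizer}

\begin{pro}\label{base}
In the cases {\rm (W), (H), (S), (S$'$), (H$'$)}, the dimension of $H^2_*(\cc,\cc)$ is
respectively
$$n,\qquad n+1,\qquad n+\delta_{n,3},\qquad 2n+\delta_{n,3},\qquad
n+\binom n2+2\delta_{n,2}.$$
Every class of $H^2_*(\cc,\cc)$ extends to $H^2(\C)$.
\end{pro}
\begin{proof}
For (W), (H), and (S) with $n\geq4$, this is (R2). The classes extend as the variations of
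$s$ and as $\Phi$. In the cases (S$'$) and (H$'$) we have $H^1(\cc,\cc)=0$ by (R1), so all
classes are restricted. They are represented by $T_0$-invariant cocycles that vanish on
$T_0$, and so $H^2(\cc,\cc)\subset H^2(\bb,\cc)$. Let $P\subset\bb$ be the stabilizer of
the origin.

\smallskip
\fbox{(S) with $n=3$} The classes $\Sq(\partial_i)$ and $\Phi$ are independent, and they
are restricted by Proposition \ref{restricted} (whose proof does not use this section). By
Lemma \ref{S3} below and (\ref{ss}), we have $\dim H^2(\bb,W(3))\leq4$. It remains to see
that $H^2_*(\bb,\bb)$ injects into this space.

The kernel comes from $H^1_*(\bb,W(3)/\bb)$. Since $\bb$ is perfect and acts trivially on
$Z/\bb$, the divergence embeds this group in $H^1_*(\bb,\ker\int)$. As
$H^1_*(\bb,A)=H^1_*(P,F)=0$, the latter is spanned by $X\mapsto X(x^\tau)$. This class
corresponds to deforming $\omega$ to $(1+\ep x^\tau)\omega$. That deformation is not
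restricted, since the $p$-th power of $(1-\ep x^\tau)\partial_1$ has the non-exact term
$\ep(x_2x_3)^{p-1}\partial_1$.

\smallskip
\fbox{(S$'$)} The algebra $\bb$ is a filtered deformation of $S(n)$. The variations of $s$,
and $\Phi$ if $n=3$, have independent leading terms of negative degree. Since
$H^1(S(n),S(n))$ lives in degrees $\geq0$, they are independent in
$H^2(\bb,\bb)\subset H^2(\bb,\cc)$.

In the toral description a cocycle has a component $B_\alpha(u,v)=
c(e^\alpha u,e^{-\alpha}v)\in T_0$, defined for $u,v\in\alpha^\perp$. It depends only on
the class, and it vanishes exactly on $H^2(\bb,\bb)$. The variation of a $T_0$-invariant
form $\lambda$ has $B_\alpha(u,v)=\lambda(u)v-\lambda(v)u$. This gives $2n+\delta_{n,3}$
independent classes, all of which extend.

For $n=3$ we use the exact sequence $0\to\cc\to W(3)\to A/F\to0$, in which $A/F$ is a
direct summand of $A$. By Lemma \ref{S3}, semicontinuity and (\ref{ss}), we have
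$\dim H^2(\bb,W(3))\leq4$ and $\dim H^1(\bb,A)=3$. This gives the upper bound $7$.

Let $n\geq4$. The difference $\dim H^2-\dim H^1$ of the adjoint cohomology is upper
semicontinuous, and it is $0$ for $S(n)$ by (R1) and (R2). So
$\dim H^2(\bb,\bb)\leq\dim H^1(\bb,\bb)=n$. It remains to show that $B$ always comes from
some $\lambda$.

Let $\alpha,\alpha'$ be independent. Take $v,w\in\alpha^\perp\cap\alpha'^\perp$, and
$u\in\alpha^\perp$ with $\alpha'(u)=1$. The cocycle condition for
$(e^\alpha u,e^{\alpha'}v,e^{-\alpha-\alpha'}w)$ gives
$B_{\alpha+\alpha'}(v,w)=B_{\alpha'}(v,w)$. Any three $\mathbb F_p$-rational vectors lie in
a rational hyperplane. Hence the $B_\alpha$ are the restrictions of a single alternating
map $B:T_0\times T_0\to T_0$. The cocycle condition for
$(e^\alpha u,e^{-\alpha}v,e^{2\alpha}w)$ gives $\alpha(B(u,v))=0$ on $\alpha^\perp$. In
other words $\alpha\wedge(\alpha\circ B)=0$. This is quadratic in $\alpha$, so it holds for
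all $\alpha\in T_0^*$. Thus $B(u,v)\in\langle u,v\rangle_F$, and
$B(u,v)=\lambda(u)v-\lambda(v)u$ for some $\lambda$.

\smallskip
\fbox{(H$'$)} Consider the cocycles
$(e^\alpha,e^{\alpha'})\mapsto c(\alpha,\alpha')e^{\alpha+\alpha'}$ with
$$c=\pi\sigma+\pi'+t\pi^3+\epsilon(\alpha'-\alpha).$$
Here $\sigma$ is a symmetric cocycle of $\Gamma_0$, $\pi'\in\Lambda^2T_0$ and $t\in F$. The
element $\epsilon\in T_0$ is allowed only for $n=2$, where $\epsilon\wedge\pi=0$. The same
formulas define cocycles of $\C$.

Suppose that $c$ is a coboundary, that is, $\pi$ times a coboundary of $\Gamma_0$. Taking
$\alpha'=2\alpha$ gives $\epsilon=0$. Put $w=c/\pi$. Then
$w(\alpha,\alpha')+w(-\alpha,\alpha+\alpha')$ is independent of $\alpha'$. This gives $t=0$
and $\pi'\in F\pi$. The vanishing of $\sum_jw(\alpha,\alpha'+j\alpha)$ then shows that
$\sigma$ is trivial. So we have $n+\binom n2+2\delta_{n,2}$ independent classes.

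For the upper bound we use that $A=F\oplus\bb$ as a module. In the toral description, the
group $H^2(\bb,F)$ consists of the cocycles $\int f\,t(g)\,\omega^r$ with $t\in T_0$, so it
has dimension $n$. It injects into $H^2(P,F)$. Indeed, if the cocycle of $t$ is trivial on
$P$, then some field $X=t-H_u$ maps $\m^2$ into $\m^{|\tau|-1}$. Testing on quadratic
monomials shows that the coefficients of $X$ lie in $\m^p$. Then $i_X\omega$ is exact, and
$t=0$.

Let $\tilde A$ be the space of the $u\in\widehat\OO$ such that $du$ has coefficients in
$A$. Then $\tilde A\cong F\oplus\cc$ as a $\bb$-module. The module $\widehat\OO$ is
coinduced from $P$, so we have a map
$$H^2(\bb,\tilde A)\to H^2(\bb,\widehat\OO)=H^2(P,F).$$
Let $t$ run through a toral basis of $T_0$. The operators $t^p-t$ on $\widehat\OO$ commute
with $\bb$ and identify $\tilde A/A$ with $F^n$. They send a class in the kernel of our map
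to classes of $H^2(\bb,F)$ that vanish on $P$, hence to zero. So this kernel comes from the
kernel of $H^2(\bb,A)\to H^2(P,F)$.

We bound the latter by (\ref{ss}). By Lemma \ref{block} below, $E_2^{0,1}$ is spanned by
the inclusion $\bb\to A$, whose coboundary is $\omega(H_f,H_g)$. So $d_2$ is multiplication
by $[\omega]$ on the row $E_2^{\bullet,1}$. Hence $\dim E_3^{2,0}=\binom n2-1$ and
$\dim E_3^{1,1}\leq2\delta_{n,2}$. Lemma \ref{block} now gives
$$n+\dim H^2(\bb,\cc)\leq(2n+1)+\binom n2-1+2\delta_{n,2}.\qedhere$$
\end{proof}

We now prove the two Lemmas used above.

\begin{lem}\label{S3}
Let $P=S(3)_{\geq0}$. Then $P$ is perfect, $H^0(P,V)=H^1(P,V)=0$ and
$\dim H^2(P,V)\leq4$.
\end{lem}
\begin{proof}
Write $S_d=S(3)_d$ and $j=d+3$. We label the simple $\mathfrak{sl}_3$-modules by their
highest weights, so that $V=(0,1)$. The invariant form $\int\theta\wedge d\theta'$ on exact
$2$-forms $d\theta,d\theta'$ pairs $S_d$ with $S_{3p-6-d}$. If $p\nmid j$, then $S_d$ is
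simple, of highest weight
$$(j-2,1)\ \text{ if } j<p,\quad(2p-j,j-p)\ \text{ if } p<j<2p,\quad
(1,3p-2-j)\ \text{ if } j>2p.$$
Indeed, the first weights lie in the closure of the lowest alcove, and the third are dual
to them. In the second range put $i=j-p$. Then $x_1^{p-1}x_2^{i-1}\partial_3$ is a highest
weight vector, and both $S_d$ and the simple module have dimension $p^2+2pi-2i^2+2$. For
$j=p$ the composition factors are $(p-2,1)$ and $(p-3,0)$, and for $j=2p$ they are the
duals. The first two assertions follow, since $S_1$ generates $S(3)_{\geq1}$ and
$H^*(\mathfrak{sl}_3,V)=0$.

For the third we use the Hochschild-Serre spectral sequence of $\mathfrak{sl}_3\subset P$.
By a theorem of Yehia (see \cite[Proposition 2.3]{STE}), the restricted simple modules
having a non-split restricted extension with $V$ are $(p-3,p-2)$, $(2,p-3)$ and $(p-2,2)$.
The ${\rm Ext}^1$ groups have dimensions $1$, $3$ and $3$. Only the last module occurs in
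our list, and it occurs once. So
$\bigoplus_{d\geq1}H^1(\mathfrak{sl}_3,\Hom(S_d,V))$ has dimension $3$.

A cocycle that vanishes on $\mathfrak{sl}_3\times P$ is invariant, and it is determined by
its restrictions to the $S_1\times S_d$. We have
$S_1^*\otimes V=(1,3)\oplus(2,1)\oplus(0,2)$. This leaves one parameter for $d=1$ and one
for $d=3p-8$.

By duality, the second is given by the maps $z_i:S_1\to S_2$, where
$z_i(X)=x_iX-\frac15X(x_i)E$. The cocycle condition requires that
$[X,z_i(Y)]=[Y,z_i(X)]$ whenever $[X,Y]=0$. For $X=x_1^2\partial_3$, $Y=x_1^2\partial_2$
and $i=3$, the two sides are $x_1^4\partial_2$ and $\frac15x_1^4\partial_2$. So the second
parameter is zero.
\end{proof}

\begin{lem}\label{block}
In the case {\rm (H$'$)} we have $\dim H^1(P,F)\leq1$ and $\dim H^2(P,F)\leq2n+1$.
\end{lem}
\begin{proof}
Write $\omega$ as in (\ref{omegab}), and identify $P$ with $\m^2$. Its associated graded
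algebra is $P_0\times Fx^\tau$, where $P_0=H(n)_{\geq0}$ is perfect. This gives the first
bound, and it shows that $H^2(P,F)$ is bounded by $H^2(P_0,F)$.

A cocycle of $P_0$ supported in total polynomial degree $e\geq4$ extends to a $V$-invariant
cocycle $c$ of $H(n)$ with values in $A$. This embeds $H^2(P_0,F)$ in $H^2(H(n),A)$. The
cocycle $\int c$ is supported in total degree $|\tau|+e$, so it is trivial by
(\ref{central}). Hence $c$ comes from $\ker\int$, which is an extension of $H(n)$ by $F$.
By (R2) and (\ref{central}), $H^2(P_0,F)$ is therefore spanned by $2n+1$ classes, together
with $\int f\Delta g$ if $p\mid r+2$.

Let $p\mid r+2$, so that $r\geq9$. We show that $\int f\Delta g$ is not the leading term of
a cocycle of $P$. If it were, $\Delta$ would be the lowest term of a derivation
$P\to P^*=A/\m^{|\tau|-1}$. The first correction to the bracket is $\pm b(H_f,H_g)$. It has
degree $2p-2\not\equiv0\bmod p$. So in that degree we would get
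$$b(H_f,H_g)=\{f,z(g)\}-\{g,z(f)\}-z(\{f,g\})$$
for quadratic $f$ and $g$ and some linear map $z$. Here the brackets are those of
$\omega_0$.

Let $u,w$ be a pair of conjugate variables, and let $x_i,x_j$ range over the others. After
changing $z$ by a coboundary, the coefficients of $u^2$ and $u^3w$ in $z(u^2)$ vanish. For
the pair $(u^2,x_iu)$, the coefficient of $u^3$ shows that $z(x_iu)$ has no term in $u^2w$.
Let $g_i$ be the coefficient of $u$ in $z(x_iu)$. For the pair $(x_iu,x_ju)$, the
coefficient of $u^2$ gives
$$b(H_{x_i},H_{x_j})=\{x_i,g_j\}-\{x_j,g_i\}.$$
So $b$ becomes exact on $u=w=0$. This is impossible, because $(b_{ij})$ is non-degenerate
and $n>4$.
\end{proof}

\section{Step V: Restrictedness and end of the proof}

\begin{pro}\label{restricted}
Every model $\g$ is the minimal $p$-envelope of $[\g,\g]$. The standard family, over its
reduced base, is restricted near $\g$. The class of $\Phi$ and all the classes of
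$\mathcal P$ are restricted.
\end{pro}
\begin{proof}
By Proposition \ref{kernel} we have $H^1(\g,\g)\subset H^1(\cc,\cc)$. So $H^1(\g,\g)=0$ in
the cases (W), (S$'$), (H$'$). In the case (K) every section is $K(n+1)$, by (F4). Applying
(R1) to a section, we find that $H^1(\g,\g)$ is spanned by $\ad x^\tau$ if $p\mid r+2$, and
is zero otherwise. Whenever $H^1(\g,\g)=0$, the algebra $\g$ and all its deformations are
restricted.

Consider the other cases. After a translation of the coordinates, a closed fibre of the
family is again given by the formulas of section 3.1. Each of its sections is $K(n+1)$, or
a graded special or Hamiltonian algebra with $N=n+1$, extended by a non-zero
$\partial_i^p$. So each section is restricted, by (R3). For a $T$-homogeneous $f$, the
derivation $(\ad f)^p$ is therefore inner on $\cc$, hence inner. Thus the family is
restricted. The variations in Proposition \ref{kernel} are spanned by vectors tangent to
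its reduced base.

The $p$-th powers of the elements of $V$ separate the points of $\Gamma$, so they generate
$T$. In the cases (S$'$) and (H$'$), the $p$-th powers of the root vectors generate
$T_0\times T$ for the same reason. This proves the first assertion.

It remains to treat $\chi$ and $\Phi$, in the cases (H) and (S). The obstruction $o(f)$ for
$f\in L_\gamma$ can be computed in the section at $\gamma$, which is graded modulo $p$ by
$E$. If $c$ has degree $j$, then $o(f)$ has degree $j$ modulo $p$. The outer derivations of
$H(n)$ have degrees $0$, $-2$ and $-2r-2$, the last being $\ad x^\tau$. The cocycles
attached to $\chi$ have degree $2$ and $r=1$, so they are restricted.

For $\Phi$ we arrange that $\partial_1=\partial/\partial x_1+\alpha$ on $L_\gamma$, and
that the other $\partial_i$ are the usual ones. We use two remarks. First, the linear map
$o^{1/p}$ is equivariant under the stabilizer of $x_1$ in ${\rm Sp}_n$, respectively in
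${\rm SL}_3$. Second, $\Phi(V,\cdot)=0$. So if $f$ is an eigenvector of $\partial_i$, then
$D_f$ commutes with $\partial_i$.

\smallskip
\fbox{(H)} We allow $\gamma=0$. The cocycle $\Phi$ has degree $-4$, so $o(f)$ is a multiple
of $\ad x^\tau$. By the second remark, $o(x^be^\gamma)=0$ if some variable is missing from
$x^b$. Use the weights $0,2,1,\dots,1$ of section 5. If $f$ has weight $w$ and
$o(f)\neq0$, then $p(w-2)-4=2r(p-1)-2$. In particular $w\leq2r+2$.

If $r>1$, an ${\rm Sp}_{n-2}$-invariant functional is supported on the monomials whose
factor in the corresponding $n-2$ variables is $1$ or the top monomial. The first kind has
a missing variable, and the second has too large a weight. If $r=1$, then $w=4$ and
$f=x_1^jx_2^2e^\gamma$. For $j=0$ a variable is missing, and for $j>0$ the element $f$ lies
in the image of $x_1\partial_2$. So $o=0$.

\smallskip
\fbox{(S) with $n=3$} Here $\Phi$ has degree $-3$, so $o(f)\in Z/\bb$. For $\gamma=0$ the
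degrees force $f\in S(3)_2$, and this simple module has no quotient of dimension $3$.

Let $\gamma\neq0$. We describe $f$ by its component along
$U=\langle\partial_2,\partial_3\rangle_F$, which we take homogeneous of degree $j$ in
$x_2,x_3$. By weights, $o(f)$ can involve $(x_2x_3)^{p-1}\partial_1$ only if $j=3$, and the
other two outer derivations only if $j=2$. For $j=3$ we have $o=0$, because
$S^3U^*\otimes U$ has no ${\rm SL}_2$-invariant functional. Hence $o$ also vanishes on the
images of these elements under $x_1\partial_2$. Modulo these images, by induction on the
degree in $x_1$, an element with $j=2$ is an eigenvector of $\partial_1$. Then $D_f$ does
not involve $x_1$, and $o(f)=0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{versal}]
We first treat the models, by means of (\ref{les}).

\smallskip
\fbox{All models except (K)} Every derivation of $\cc$ extends to $\g$, with one exception.
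In the case (H) with $\beta\neq0$, the connecting map sends $E$ to a non-zero multiple of
the variation $\dot\beta=\beta$. By Propositions \ref{base} and \ref{restricted},
$$h(G)=\dim H^2_*(\cc,\cc)+\dim\mathcal P-
\begin{cases}1&\text{if }\beta\neq0,\\0&\text{otherwise.}\end{cases}$$
The equation $\dot\hbar\wedge\beta=0$ has a space of solutions of dimension $\nu$, $2$ or
$0$, according as $\beta$ has rank $0$, $2$ or more. Moreover
$n\nu+\binom\nu2=\binom N2-\binom n2$. Substituting the values from Propositions
\ref{normal}, \ref{kernel} and \ref{base}, we get (iii), (iv) and the Witt case of (i).

\smallskip
\fbox{(K)} The cokernel of $H^1(\g,\g)\to H^1(\cc,\cc)$ has dimension $n+1$. The variations
of $s$ give $n$ independent classes in $H^2(\cc,\cc)$. So the standard family spans a
subspace of $H^2(\C)$ of dimension
$$n+\dim\mathcal P-(n+1)=(n+3)\nu-2.$$
This subspace is all of $H^2(\C)$ if two conditions hold: $\mathcal P=H^2(\K)$, and the
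image of $H^2(\C)$ in $H^2(\cc,\cc)$ is spanned by the $\Sq(\partial_i)$. More precisely,
(\ref{les}) gives $\dim H^2(\C)\geq(n+3)\nu-2$, with equality exactly when both conditions
hold.

For $\nu=1$ we have $\g=K(n+1)$, and equality holds by (R2). Both conditions can be tested
on the sections, so they hold for every $\nu$. With $n=m-1$ and $\nu=N-n$, this is the
contact case of (i).

In the cases (W) and (K), and in the cases (S) and (S$'$) with $n\geq4$, the standard
family is restricted and has a smooth base. Its tangent space maps onto $H^2_*(\g,\g)$. So
the versal ring is a power series ring.

\smallskip
\fbox{Twisted forms} We first note that, in the cases (W) and (K), the standard family is
versal also for the Lie algebra $L'=[\g,\g]$. Since $T$ lies in the $p$-envelope of $L'$,
every class of $H^2(L',L')$ has a $T$-invariant representative $c$. In the case (W) it
extends by zero to $\C$. In the case (K), the map $c(1,\cdot)$ is a $T$-invariant
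derivation. It has no component along an outer $\ad x^\tau$, because on a section all
deformations are restricted by (R2), so that the toral line $F\cdot1$ lifts. After a
coboundary we thus have $c(1,\cdot)\in T$, and $c$ again extends to $\C$. Our claim follows,
since the standard family spans $H^2(\C)$.

Now let $\omega$ be twisted, normalized as in (F3). Number the variables so that $l\neq1$,
and so that $1=l'$ in the symplectic case. Put $q=p^{n_1}$. For $t\neq0$ let
$$u=\exp(t^{-q}x_l)\sum_{j<q}t^{-j}x_1^{(j)},\qquad\text{so that}\qquad
\frac{du}u=t^{-q}\big(dx_l-(x_1^{(q-1)}-t^{q-1})\,dx_1\big).$$
By (F3), after rescaling $x_l$, the algebra $L$ is that of
$du\wedge\bigwedge_{i\neq l}dx_i$, respectively of $d(u\theta)$. Here
$\theta=dx_1+\cdots$ is the standard contact form in the variables other than $x_l$. The
frame dual to $(dx_i)_{i\neq l}$ and $du/u$ consists of the commuting derivations
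$$\partial_1'=\partial_1+(x_1^{(q-1)}-t^{q-1})\partial_l,\qquad
\partial_i\ \ (i\neq1,l),\qquad D=t^q\partial_l.$$
For a volume form, including the case $m=2$, the algebra $L$ consists of the fields $X+fD$
with $\dv X+Df+f=0$. For a symplectic form with $m\geq4$, it is the derived algebra of
$\OO$ for the bracket (\ref{bracket}), with $\hbar=\partial_1'$ and $\beta=D\wedge\hbar$
acting as derivations.

These descriptions make sense at $t=0$. There $D=0$, and $\partial_1'$ is the standard
derivation of $\OO(1;n_1)\otimes\OO(1;n_l)=\OO(1;n_1+n_l)$. So $L$ degenerates to a Witt or
contact algebra $L'$ in $m-1$ variables, with the same $N$.

By versality, every neighbourhood of the model $\g'$ of $L'$ in its standard family
contains an algebra $\g$ with $[\g,\g]\cong L$. Near $\g'$, such a $\g$ is the minimal
$p$-envelope of $L$. Moreover $\dim\Der\g=\dim\Der\g'$, since the only possible outer
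derivation, $\ad x^\tau$, persists in the family. The scheme of restricted Lie algebra
structures is smooth near $\g'$, and its tangent space at $\g$ has dimension
$(\dim\g)^2-\dim\Der\g+h(G)$. Therefore the versal ring of $G$ is a power series ring, and
$h(G)$ is given by (i) with $m-1$ in place of $m$. This is (ii).
\end{proof}

\end{document}
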